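\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ktt}{\mathcal K_2^2}
\newcommand{\sphereone}{\mathbb S^1}
\newcommand{\Sul}{S_u^\lambda}
\newcommand{\dint}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Convergence of planar random $\lambda$-Steiner processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steiner symmetrization and shaking are the two endpoints of a family of operations called $\lambda$-Steiner symmetrization. Kipp and Sagmeister recently determined when random iterations of these operations converge in the plane, modulo a closed group of linear maps. We give a short, self-contained proof of their theorem. We show that the limit set of the process is almost surely non-empty and closed under symmetrization, and we analyze it with one identity for the mean squared area of a random triangle. Boundary regularity and differential equations play no role. As a byproduct, we confirm the conjecture that these processes are compactly recurrent in every dimension.
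\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article, a \emph{convex body} is a compact convex subset of $\R^2$ with interior points. The set $\Ktt$ of convex bodies carries the Hausdorff metric, and $\vol$ denotes area. Given a direction $u\in\sphereone$, let $v$ be its clockwise rotation by $90^\circ$, and write $(x,y)$ for the point $xv+yu$. In these coordinates, every $K\in\Ktt$ has the form
\[
 K=\{(x,y)\mid a\le x\le b,\ f(x)\le y\le -g(x)\},
\]
where $f$ and $g$ are continuous convex functions on $[a,b]$. The chord of $K$ with abscissa $x$ has length $\ell(x)$ and midpoint $(x,m(x))$, where
\[
 \ell\coloneqq-(f+g)\quad\text{and}\quad m\coloneqq\tfrac12(f-g).
\]
We keep this notation whenever a body and a direction are understood.

Two classical operations rearrange these chords. Steiner symmetrization places their midpoints on the line $u^\bot$. Shaking, which Blaschke \cite{bla17} used to solve Sylvester's four-point problem, places their lower endpoints there. Kipp--Sagmeister \cite{ks26} interpolate between the two.

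\begin{definition}
For $\lambda\in[0,\frac12]$, the \emph{$\lambda$-Steiner symmetral} of $K\in\Ktt$ in direction $u$ is
\[
 \Sul K\coloneqq\{(x,y)\mid a\le x\le b,\ -\lambda\ell(x)\le y\le(1-\lambda)\ell(x)\}.
\]
The \emph{random $\lambda$-Steiner process starting at $K$} is given by $K_0=K$ and $K_t=S^\lambda_{u_t}K_{t-1}$, where $u_1,u_2,\dots$ are independent and distributed according to the uniform probability measure $\sigma$ on $\sphereone$.
\end{definition}

For $\lambda=\frac12$, almost sure convergence to a disk goes back to Mani-Levitska \cite{ml86}; see \cite{bf13,v13} for extensions. For other values of $\lambda$, one asks about convergence up to a closed subgroup $G$ of $\GL(2,\R)$. Two bodies are \emph{$G$-equivalent} if some $A\in G$ maps one onto a translate of the other. A sequence $(K_t)$ \emph{converges modulo $G$} to $L\in\Ktt$ if $A_tK_t+z_t\to L$ for suitable $A_t\in G$ and $z_t\in\R^2$. Since the quotient map of a group action is open, this is the same as convergence in the quotient topology, which is the definition used in \cite{ks26}. Our purpose is to give a simple proof of the main result of that article.

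\begin{theorem}[{Kipp--Sagmeister \cite[Thm.~1.8]{ks26}}]\label{thm:main}
Let $(K_t)$ be the random $\lambda$-Steiner process starting at $K\in\Ktt$, where $\lambda\in[0,\frac12]$, and let $G$ be a closed subgroup of $\GL(2,\R)$. The following holds almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda=\frac12$, then $(K_t)$ converges modulo $G$ to the disk of area $\vol K$.
\item If $\lambda=0$ and $\SL(2,\R)\subset G$, then $(K_t)$ converges modulo $G$ to any triangle of area $\vol K$.
\item In all remaining cases, $(K_t)$ does not converge modulo $G$.
\end{enumerate}
\end{theorem}

The proof in \cite{ks26}, which is the only one we know of, develops abstract criteria for convergence and divergence and uses the theorem of Campi--Colesanti--Gronchi \cite{ccg01} on approximating simplices by shaking. Its longest part shows that for $0<\lambda<\frac12$, no body is affinely equivalent to all of its symmetrals. There, a study of X-rays produces an arc of special directions, Aleksandrov's differentiability theorem is used to show that the boundary is $C^2_+$, and an ordinary differential equation for the boundary leads to a contradiction.

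We replace this part by the following observation. Such a body has an affine reflection symmetry, as noted in \cite{ks26}. Symmetrizing in the direction of that reflection strictly increases the mean squared area of a random triangle, unless the body is a triangle or a trapezoid. But a polygon gains vertices under a generic symmetrization. The same computation identifies the limit of the shaking process, so \cite{ccg01} is not needed. On the probabilistic side, the abstract criteria are replaced by one statement about the limit set, and the recurrence estimates by a linear recursion for the expected perimeter.

Several ingredients have precedents. The behavior of random triangles under movements of parallel chords was discovered by Blaschke \cite{bla17}, extended to higher moments by Campi--Colesanti--Gronchi \cite{ccg99}, and supplemented with equality cases by Saroglou \cite{sar10}. We derive the quadratic case directly. Arguing with subsequential limits and a monotone functional is standard for Steiner symmetrization; see Klain \cite{k12} and, for the moment of inertia in the random setting, Vol\v ci\v c \cite{v13}. Two short arguments are taken from \cite{ks26}, and the use of non-expansiveness, a bounding rectangle and a count of corners also has counterparts there. The two arguments are marked where they occur and are proved in full, so no result of \cite{ks26} is assumed.

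Section~\ref{sec:basic} collects elementary facts. Section~\ref{sec:limit} contains the probabilistic part of the proof and Section~\ref{sec:geom} the geometric part, and Section~\ref{sec:proof} combines them. We close with a remark on higher dimensions.

\section{Basic properties of \texorpdfstring{$\lambda$}{lambda}-Steiner symmetrization}\label{sec:basic}

We read off from the definition that $\Sul$ preserves area, sends translates to translates, and sends bodies containing the origin to bodies containing the origin. Moreover, $S^\lambda_{Ru}RK=R\Sul K$ for every rotation $R$, and $S^\lambda_{-u}K$ is the mirror image of $\Sul K$ in $u^\bot$.

It is convenient to measure distances by $\rho(K,L)\coloneqq\vol(K\triangle L)$. This metric induces the same topology on $\Ktt$ as the Hausdorff metric \cite{sw65}.

\begin{lemma}\label{lem:nonexp}
We have $\rho(\Sul K,\Sul L)\le\rho(K,L)$, and the map $(K,u)\mapsto\Sul K$ is continuous.
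\end{lemma}

\begin{proof}
On each line parallel to $u$, the chords of $\Sul K$ and $\Sul L$ are nested. Their symmetric difference is therefore as short as their lengths permit, and Fubini's theorem gives the inequality. For a rotation $R$, it follows that
\[
 \rho(S^\lambda_{Ru}L,\Sul K)\le\rho(S^\lambda_{Ru}L,S^\lambda_{Ru}RK)+\rho(R\Sul K,\Sul K)\le\rho(L,RK)+\rho(R\Sul K,\Sul K).
\]
The right-hand side tends to $0$ as $L\to K$ and $R\to I_2$.
\end{proof}

The second lemma lets us pass to the limit in affine equivalences.

\begin{lemma}\label{lem:affine}
Let $K_i\to K$ and $\varphi_i(K_i)\to L$ in $\Ktt$, where the $\varphi_i$ are affine maps. Then a subsequence of $(\varphi_i)$ converges to an invertible affine map $\varphi$ with $\varphi(K)=L$.
\end{lemma}

\begin{proof}
For large $i$, the bodies $K_i$ contain a fixed disk, which the $\varphi_i$ map into a fixed bounded set. Hence $(\varphi_i)$ is bounded. Any subsequential limit $\varphi$ satisfies $\varphi(K)=L$, and it is invertible because $L$ has interior points.
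\end{proof}

\section{Limit sets of random \texorpdfstring{$\lambda$}{lambda}-Steiner processes}\label{sec:limit}

Let $\Omega\subset\Ktt$ be the random set of all subsequential limits of $(K_t)$ in $\Ktt$. All members of $\Omega$ have area $\vol K$. The following statement is the only probabilistic input to Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:limit}
Let $0\in K$. Almost surely, $\Omega$ is non-empty and $\Sul L\in\Omega$ for all $L\in\Omega$ and all $u\in\sphereone$.
\end{proposition}

\begin{proof}
For $L\in\Ktt$, the body $\Sul L$ lies in a rectangle with side lengths $w(u)\coloneqq b-a$ and $\alpha(u)\coloneqq\max\ell$. Hence its perimeter satisfies $\per\Sul L\le 2w(u)+2\alpha(u)$. The function $\alpha$ is the radial function of the difference body $L-L$. By Cauchy's formula and the Rogers--Shephard inequality $\vol(L-L)\le6\vol L$ (see \cite{rs57,sch13}), we have
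\[
 \int w\dint\sigma=\frac{\per L}{\pi}\quad\text{and}\quad
 \Big(\int\alpha\dint\sigma\Big)^2\le\int\alpha^2\dint\sigma=\frac{\vol(L-L)}{\pi}\le\frac6\pi\vol L.
\]
Applying this to $L=K_t$, which is independent of $u_{t+1}$, we get
\[
 \E\per K_{t+1}\le\frac2\pi\,\E\per K_t+3\sqrt{\vol K}.
\]
Since $\frac2\pi<1$, the expected perimeters are bounded, and Fatou's lemma shows that $\liminf\per K_t<\infty$ almost surely. As every $K_t$ contains the origin, Blaschke's selection theorem provides a subsequence that converges to a compact convex set. This set has area $\vol K>0$, so it belongs to $\Omega$.

For the second claim, fix countable bases of non-empty open sets for $\Ktt$ and for $\sphereone$, and let $V$ and $J$ be members of these bases. Then
\[
 \Prob[K_t\in V,\ u_{t+1}\in J\mid u_1,\dots,u_t]=\sigma(J)\cdot\mathbf 1_{\{K_t\in V\}}.
\]
By L\'evy's conditional Borel--Cantelli lemma \cite[Sect.~12.15]{wil91}, almost surely, infinitely many events of an adapted sequence occur if their conditional probabilities have infinite sum. So the following holds almost surely, for all pairs $(V,J)$ at once: if $K_t\in V$ infinitely often, then $(K_t,u_{t+1})\in V\times J$ infinitely often. On this event, each $(L,u)\in\Omega\times\sphereone$ is the limit of a subsequence of $(K_t,u_{t+1})$. Along that subsequence, $K_{t+1}\to\Sul L$ by Lemma~\ref{lem:nonexp}.
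\end{proof}

\section{A characterization of triangles and the absence of invariant bodies}\label{sec:geom}

We consider the continuous functional
\[
 \Phi(L)\coloneqq\int_{L^3}\det(p_2-p_1,p_3-p_1)^2\dint p_1\dint p_2\dint p_3,
\]
which is invariant under area-preserving affine maps. In this section we prove two statements.

\begin{proposition}\label{prop:triangle}
For all $L\in\Ktt$ and $u\in\sphereone$, we have $\Phi(S^0_uL)\ge\Phi(L)$. If equality holds for every $u$, then $L$ is a triangle.
\end{proposition}

\begin{proposition}\label{prop:noinv}
For $0<\lambda<\frac12$, no $L\in\Ktt$ is affinely equivalent to all of its symmetrals $\Sul L$.
\end{proposition}

Both follow from one identity. Fix $L$ and $u$. On the set of triples $a\le x_1\le x_2\le x_3\le b$, we define the measure $\mathrm d\nu\coloneqq6\,\ell(x_1)\ell(x_2)\ell(x_3)\dint x_1\dint x_2\dint x_3$ and, for continuous $h\colon[a,b]\to\R$, the function
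\[
 Dh\coloneqq\det\begin{pmatrix}1&x_1&h(x_1)\\1&x_2&h(x_2)\\1&x_3&h(x_3)\end{pmatrix}
 =(x_3-x_2)h(x_1)-(x_3-x_1)h(x_2)+(x_2-x_1)h(x_3).
\]
Thus $Dh=0$ if $h$ is affine, and $Dh\ge0$ if $h$ is convex. A convex function that is not affine lies strictly below its chord on $(a,b)$, so
\begin{equation}\label{eq:strict}
 Dh(a,x,b)>0\quad\text{for all }x\in(a,b),\text{ if $h$ is convex and not affine.}
\end{equation}
Since $\ell>0$ on $(a,b)$, a continuous non-negative function has $\nu$-integral zero only if it vanishes identically.

\begin{lemma}\label{lem:identity}
For every $\lambda\in[0,\frac12]$, we have
\[
 \Phi(\Sul L)-\Phi(L)=\int\Big[\big(\tfrac12-\lambda\big)^2(D\ell)^2-(Dm)^2\Big]\dint\nu.
\]
\end{lemma}

\begin{proof}
By symmetry, we may order the three points by their abscissae, at the cost of the factor $6$. Write $p_i=(x_i,m(x_i)+s_i)$ with $|s_i|\le\frac12\ell(x_i)$. The determinant in the definition of $\Phi$ equals $Dm+Q$, where $Q$ is linear in $s=(s_1,s_2,s_3)$ with coefficients depending only on $x_1,x_2,x_3$. When we integrate its square over $s$, the mixed term drops out because it is odd in $s$. Therefore
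\[
 \Phi(L)=\int(Dm)^2\dint\nu+c(\ell),
\]
where $c(\ell)$ depends only on $\ell$. Passing from $L$ to $\Sul L$ leaves $\ell$ unchanged and replaces $m$ by $(\frac12-\lambda)\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Since $\ell=-(f+g)$ and $m=\frac12(f-g)$, Lemma~\ref{lem:identity} gives
\[
 \Phi(S^0_uL)-\Phi(L)=\int Df\cdot Dg\dint\nu\ge0.
\]
If $L$ is not a triangle, then it has four distinct extreme points, and these are the vertices of a convex quadrilateral. Let $u$ be parallel to one of its diagonals. The endpoints of this diagonal are extreme points of $L$ with a common abscissa in $(a,b)$. One of them lies on the graph of $f$ and the other on the graph of $-g$, so neither $f$ nor $g$ is affine. By \eqref{eq:strict}, the integral is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noinv}]
Suppose that $L$ is such a body. We first find a symmetry of $L$, using the connectedness argument of \cite[Lem.~5.9]{ks26}. Let $E_+$ and $E_-$ be the sets of directions $u$ for which $\Sul L$ is the image of $L$ under an affine map with determinant $+1$ and $-1$, respectively. These sets cover $\sphereone$ because $\Sul$ preserves area, and they are closed by Lemmas~\ref{lem:nonexp} and~\ref{lem:affine}. Since $S^\lambda_{-u}L$ is a mirror image of $\Sul L$, we have $E_-=-E_+$, so both are non-empty. As $\sphereone$ is connected, they intersect. Consequently, $\psi(L)=L$ for some affine map $\psi$ with determinant $-1$.

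The linear part of $\psi$ has real eigenvalues with product $-1$, and its powers are bounded because it preserves $L-L$. So the eigenvalues are $1$ and $-1$. As $\psi$ fixes the centroid of $L$, it fixes a line pointwise and reverses every chord of $L$ in a certain direction $u$ transversal to that line. For this direction, $m$ is affine. Now Lemma~\ref{lem:identity} reads
\[
 0=\Phi(\Sul L)-\Phi(L)=\big(\tfrac12-\lambda\big)^2\int(D\ell)^2\dint\nu.
\]
Since $\lambda\ne\frac12$ and $-\ell$ is convex, \eqref{eq:strict} shows that $\ell$ is affine as well. Hence $f$ and $g$ are affine, and $L$ is a polygon.

Let $k\ge3$ be the number of vertices of $L$, and choose a new direction $u$ that is not parallel to any line through two of them. For this direction, $\ell$ is piecewise affine, vanishes at $a$ and $b$, and has exactly $k-2$ break points in between. Since $0<\lambda<1$, each break point yields two vertices of $\Sul L$. Thus $\Sul L$ has $2k-2>k$ vertices and is not affinely equivalent to $L$, a contradiction.
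\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to see which groups can absorb the motion of a triangle under shaking. The passage to a constant symmetry in the next proof is borrowed from \cite[Prop.~6.1]{ks26}.

\begin{proposition}\label{prop:group}
Let $G\le\GL(2,\R)$ be closed, and let $\mathcal T$ be a non-empty family of mutually $G$-equivalent triangles that is closed under shaking. Then $\SL(2,\R)\subset G$.
\end{proposition}

\begin{proof}
Let $T_0\in\mathcal T$, and let $u$ be parallel to no side of $T_0$. The triangle $T\coloneqq S^0_uT_0\in\mathcal T$ has a side $e$ on $u^\bot$, and its third vertex lies above an interior point of $e$. Choose directions $u_i\to u$ with $u_i\ne\pm u$, and let $v_i\to v$ be their clockwise rotations by $90^\circ$. For large $i$, the side $e$ is still the whole lower boundary of $T$ with respect to $u_i$. In the corresponding coordinates we have $f(x)=c_ix$, where $0\ne c_i\to0$, and therefore
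\[
 S^0_{u_i}T=A_iT\quad\text{with}\quad A_i\coloneqq I_2-c_i\,u_iv_i^{\mathsf T}.
\]
By assumption, $A_iT$ is a translate of $B_iT$ for some $B_i\in G$. So $A_i^{-1}B_i$ is the linear part of one of the six affine symmetries of $T$, and after passing to a subsequence, it equals a fixed matrix $C$. Since $A_i\to I_2$, we get $C=\lim B_i\in G$, and hence $A_i=B_iC^{-1}\in G$.

Given $s\in\R$, choose integers $k_i$ with $k_ic_i\to s$. Then
\[
 A_i^{k_i}=I_2-k_ic_i\,u_iv_i^{\mathsf T}\longrightarrow I_2-s\,uv^{\mathsf T},
\]
so $G$ contains all shears along $u$. We apply this to two linearly independent directions $u$. In the basis that they form, $G$ contains all upper and lower unitriangular matrices, and these generate $\SL(2,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translating $K$ only translates each $K_t$, so we may assume that $0\in K$. We fix a sample path for which the conclusion of Proposition~\ref{prop:limit} holds. If $F$ is a continuous functional and $F(K_t)$ is monotone in $t$, then $F$ is constant on $\Omega$. In particular,
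\begin{equation}\label{eq:stationary}
 F(\Sul L)=F(L)\quad\text{for all }L\in\Omega\text{ and }u\in\sphereone.
\end{equation}

(i) Let $\lambda=\frac12$ and $F(L)\coloneqq\int_L\|p\|^2\dint p$. Integration along chords gives
\[
 F(L)-F(S^{1/2}_uL)=\int_a^bm(x)^2\ell(x)\dint x\ge0.
\]
By \eqref{eq:stationary}, any $B\in\Omega$ has $m=0$ in every direction. So $B$ is symmetric in every line through the origin, which means that it is the centered disk of area $\vol K$. Since $B$ is fixed by all Steiner symmetrizations, $\rho(K_t,B)$ is non-increasing by Lemma~\ref{lem:nonexp}. It tends to $0$ along a subsequence, so $K_t\to B$.

(ii) Let $\lambda=0$. By Proposition~\ref{prop:triangle} and \eqref{eq:stationary} with $F=\Phi$, the set $\Omega$ consists of triangles. Let $T\in\Omega$. For $s<t$, the body $S^0_{u_t}\cdots S^0_{u_{s+1}}T$ lies in $\Omega$, so it is a triangle of the same area as $T$. Hence some affine map $\varphi$ with determinant $1$ sends it onto $T$, and Lemma~\ref{lem:nonexp} yields
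\[
 \rho(\varphi(K_t),T)=\rho(K_t,S^0_{u_t}\cdots S^0_{u_{s+1}}T)\le\rho(K_s,T).
\]
The right-hand side is arbitrarily small for suitable $s$. Thus $(K_t)$ converges modulo $\SL(2,\R)$, and modulo every larger group, to $T$ and hence to any triangle of area $\vol K$.

(iii) Suppose that $\lambda<\frac12$ and that $(K_t)$ converges modulo $G$ to some $L\in\Ktt$. By Lemma~\ref{lem:affine} and the closedness of $G$, every member of $\Omega$ is $G$-equivalent to $L$. Since $\Omega$ is non-empty and closed under symmetrization, Proposition~\ref{prop:noinv} forces $\lambda=0$. Then $\Omega$ consists of triangles, as shown in (ii), and Proposition~\ref{prop:group} gives $\SL(2,\R)\subset G$.
\end{proof}

\section{Concluding remarks}

The operation $\Sul$ is defined in $\R^n$ in the same way, by moving the chords parallel to $u\in\mathbb S^{n-1}$. Kipp--Sagmeister conjecture that it is \emph{compactly recurrent} in every dimension \cite[Conj.~7.1]{ks26}. This means that for each initial body there is a deterministic set of bodies, compact modulo translations, which the process almost surely visits infinitely often. Although it is not needed above, we note that the perimeter estimate from Section~\ref{sec:limit} extends to a proof of this.

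\begin{proposition}
For all $n\ge1$ and $\lambda\in[0,\frac12]$, $\lambda$-Steiner symmetrization is compactly recurrent in $\R^n$.
\end{proposition}

\begin{proof}
For $n=1$, the operation is a translation, so let $n\ge2$. The first intrinsic volume $V_1$ is monotone and Minkowski additive, and it assigns to a segment its length. Let $\pi_{u^\bot}$ be the orthogonal projection onto $u^\bot$ and let $\alpha$ be the radial function of $L-L$. Since $\Sul L$ is contained in the sum of $\pi_{u^\bot}L$ and a segment of length $\alpha(u)$, we have
\[
 V_1(\Sul L)\le V_1(\pi_{u^\bot}L)+\alpha(u).
\]
By Kubota's formula \cite[Sect.~5.3]{sch13}, the average of the first term over $u$ is $c_nV_1(L)$, with $c_n$ depending only on $n$. Taking $L$ to be a segment shows that $c_n<1$. By Jensen's inequality and the Rogers--Shephard inequality $\vol(L-L)\le\binom{2n}{n}\vol L$ \cite{rs57}, the average of the second term is bounded in terms of $n$ and $\vol L$. Hence there is a constant $\beta=\beta(n,\vol K)$ with
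\[
 \E[V_1(K_{t+1})\mid u_1,\dots,u_t]\le c_nV_1(K_t)+\beta.
\]
We finish with Foster's drift argument. Set $R\coloneqq(\beta+1)/(1-c_n)$, fix $s\in\N$, and let $\tau$ be the first time $t\ge s$ with $V_1(K_t)\le R$. Then $V_1(K_{t\wedge\tau})+(t\wedge\tau)$, $t\ge s$, is a non-negative supermartingale, so $\E\tau\le s+\E V_1(K_s)<\infty$. Almost surely, the process therefore visits $\{L\mid\vol L=\vol K,\ V_1(L)\le R\}$ infinitely often. This set is compact modulo translations by Blaschke's selection theorem.
\end{proof}

The proof of Proposition~\ref{prop:noinv}, in contrast, depends on the dimension: for $n\ge3$, a symmetry with determinant $-1$ need not be a reflection in a hyperplane. The characterization of ellipsoids proposed in \cite[Conj.~7.2]{ks26} is therefore not settled by our argument.

\end{document}
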